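\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\wh}{\widehat}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\mrm}{\mathrm}
\newcommand{\vnt}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Factorising multipliers on Drinfeld doubles}
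\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daws, Krajczok and Voigt that a discrete quantum group has the central form of strong amenability, weak amenability, the Haagerup property or the approximation property exactly when its Drinfeld double has the ordinary form, and that the two Cowling--Haagerup constants coincide.

Multipliers are moved between the two quantum groups by means of their Gilbert factorisations. In one direction we conjugate the factorisation by the Kac--Takesaki operator. In the other we undo the conjugation and apply the Haar state.
\end{abstract}

\maketitle

\section{Introduction}

Many approximation results for a discrete quantum group $\Gamma$ are proved by constructing central multipliers, see \cite{Brannan}. The Drinfeld double $D(\Gamma)$ explains why these are natural objects. De Commer, Freslon and Yamashita related central states to representations of the double \cite[Section~6]{DFY}, and Popa and Vaes interpreted central multipliers in terms of the representation category of $\wh\Gamma$ \cite{PV}. Daws, Krajczok and Voigt showed that the central approximation property of $\Gamma$ implies the approximation property of $D(\Gamma)$, with a converse for unimodular $\Gamma$ \cite[Section~8]{DKV1}. They then proved, for every $\Gamma$, that each of four central approximation properties is equivalent to its ordinary counterpart for $D(\Gamma)$ \cite[Theorem~6.4]{DKV2}.

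The purpose of this paper is to give a simpler proof of the last result, which is Theorem~\ref{thm:main} below. The proof in \cite{DKV2}, the only one we know of, treats the two implications by separate theories. Multipliers are lifted from $\Gamma$ to $D(\Gamma)$ by way of multipliers on $\mrm{C}^*$-tensor categories, using results of \cite{PV} and \cite{DKV1}. They are brought back by an averaging procedure for general compact quantum subgroups, which uses the universal $\mrm{C}^*$-algebra and the action of the unbounded antipode on multipliers. Complete positivity needs further arguments in both directions.

We use instead that completely bounded multipliers are the elements $b$ which can be written as
\[
b\otimes\I=(\I\otimes r^*)\Delta(s)
\]
for bounded columns $r,s$, and that the completely positive ones are those for which one can take $r=s$. After conjugation by the Kac--Takesaki operator of $\Gamma$, this equation for $D(\Gamma)$ takes the simple form \eqref{eq:key}. Lifting a central multiplier is then a one-line substitution. Going back consists of applying the Haar state twice, with one Schur orthogonality relation. Each of the two computations gives the norm estimate and complete positivity together. No tensor categories, universal completions or antipodes appear. Of the double we need only its comultiplication and its Haar weight, and we never compute its dual or its Kac--Takesaki operator. We do not treat the averaging over general compact quantum subgroups developed in \cite{DKV2}, since the theorem does not require it.

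Several ingredients are borrowed. The factorisation is Daws's quantum version \cite{DawsHilbert} of Gilbert's theorem, and the proof we include adapts Jolissaint's argument for groups \cite{Jolissaint}. Averaging multipliers over a compact subgroup is a classical device, compare \cite{CH}. The two maps between multiplier spaces are those of \cite{DKV1,DKV2}, see Remark~\ref{rem:same}, and the final manipulation of nets follows the outline of \cite{DKV2}. What is new is the proof that these maps preserve multipliers, in Lemma~\ref{lem:key} and Proposition~\ref{prop:transfer}. No result of \cite{DKV1} or \cite{DKV2} is assumed.

Section~\ref{sec:prelim} lists the facts about quantum groups that we use. Section~\ref{sec:mult} proves two general lemmas on multipliers, and Section~\ref{sec:aps} defines the approximation properties. The theorem is proved in Section~\ref{sec:double}.

Throughout, inner products are linear in the second variable and $\omega_{\xi,\eta}=(\xi\,|\,\cdot\,\eta)$. The symbols $\odot$ and $\vnt$ stand for the algebraic and the von Neumann algebraic tensor product, $\mc Z$ indicates central elements, and we use leg numbering notation.

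\section{Preliminaries}\label{sec:prelim}

Our references for this section are \cite{KV} and \cite[Chapter~1]{NT}.

Let $\GG$ be a locally compact quantum group with comultiplication $\Delta$ on $\LL^\infty(\GG)$, left Haar weight $\vp$ and GNS map $\Lambda\colon\mathfrak N_\vp\to\LL^2(\GG)$. Its Kac--Takesaki operator is the unitary $\ww\in\LL^\infty(\GG)\vnt\LL^\infty(\whG)$ determined by $((\omega\otimes\id)\ww^*)\Lambda(y)=\Lambda((\omega\otimes\id)\Delta(y))$. It satisfies
\begin{equation}\label{eq:W}
\Delta(x)=\ww^*(\I\otimes x)\ww,\qquad
(\Delta\otimes\id)\ww=\ww_{13}\ww_{23},\qquad
(\id\otimes\wh\Delta)\ww=\ww_{13}\ww_{12}.
\end{equation}
The first formula makes sense for all $x\in\B(\LL^2(\GG))$ and extends $\Delta$ to a map $\B(\LL^2(\GG))\to\LL^\infty(\GG)\vnt\B(\LL^2(\GG))$. By the second formula, we still have $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.

The \emph{Fourier algebra} $\A(\GG)$ consists of the elements $\wh\lambda(\omega)=(\id\otimes\omega)(\ww^*)$ with $\omega\in\LL^1(\whG)$, and carries the norm $\|\wh\lambda(\omega)\|_{\A}=\|\omega\|$. Its closure in the operator norm is $\mrm{C}_0(\GG)$. Likewise, the left slices of $\ww$ are dense in $\mrm{C}_0(\whG)$. Both $\LL^\infty(\GG)$ and $\LL^\infty(\whG)$ are in standard form on $\LL^2(\GG)$, so their normal functionals have the form $\omega_{\xi,\eta}$, and the positive ones have the form $\omega_{\xi,\xi}$. The definition of $\ww$ gives
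\begin{equation}\label{eq:coeff}
\omega\bigl(\wh\lambda(\omega_{\Lambda(x),\Lambda(y)})\bigr)
=\vp\bigl((\omega\otimes\id)((\I\otimes x^*)\Delta(y))\bigr)
\qquad(x,y\in\mathfrak N_\vp,\ \omega\in\LL^1(\GG)).
\end{equation}

Now let $\Gamma$ be a discrete quantum group, and let $h$ be the Haar state of $\wh\Gamma$. The algebra $\ell^\infty(\Gamma)$ is a product of matrix algebras indexed by $\alpha\in\Irr(\wh\Gamma)$, with matrix units $e^\alpha_{ij}$ and minimal central projections $p_\alpha$, and
\[
\ww^*=\sum_{\alpha}\sum_{i,j}e^\alpha_{ij}\otimes U^\alpha_{ij}
\]
for irreducible unitary representations $U^\alpha$. We write central elements as $a=\sum_\alpha a(\alpha)p_\alpha$, and denote the trivial representation by $e$. The algebraic direct sum $\mrm{c}_{00}(\Gamma)$ of the blocks is contained in $\mathfrak N_\vp$, and
\begin{equation}\label{eq:discrete}
(\I\otimes p_e)\Delta(a)=a\otimes p_e,\qquad
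(\I\otimes p)\Delta(a)\in\mrm{c}_{00}(\Gamma)\odot\mrm{c}_{00}(\Gamma)
\qquad(a,p\in\mrm{c}_{00}(\Gamma)).
\end{equation}
We choose the matrix units so that the Schur orthogonality relations are diagonal. This means that there are numbers $t^\alpha_j>0$ with $\sum_jt^\alpha_j=1$ such that
\begin{equation}\label{eq:schur}
h\bigl(U^\alpha_{ij}U^{\alpha*}_{kl}\bigr)=\delta_{ik}\delta_{jl}\,t^\alpha_j .
\end{equation}
Applying $(h\otimes\id)\wh\Delta=h(\cdot)\I$ to $U^\alpha_{1k}U^{\alpha*}_{1l}$, we obtain
\begin{equation}\label{eq:inverse}
\sum_i t^\alpha_i\,U^\alpha_{ik}U^{\alpha*}_{il}=\delta_{kl}\,t^\alpha_l\,\I .
\end{equation}

\section{Completely bounded multipliers}\label{sec:mult}

An element $b\in\LL^\infty(\GG)$ is a (left) \emph{CB multiplier} if there is a normal completely bounded map $\Theta(b)$ on $\LL^\infty(\whG)$ with
\begin{equation}\label{eq:mult}
(\id\otimes\Theta(b))(\ww^*)=(b\otimes\I)\ww^*.
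\end{equation}
Equivalently, left multiplication by $b$ is a completely bounded map on $\A(\GG)\cong\LL^1(\whG)$, whose adjoint is $\Theta(b)$. We write $\M_{cb}(\GG)$ for the space of CB multipliers, with norm $\|b\|_{cb}=\|\Theta(b)\|_{cb}\geq\|b\|$, and call $b$ a \emph{CP multiplier} if $\Theta(b)$ is completely positive. By \eqref{eq:W} we have $\Theta(\wh\lambda(\omega))=(\omega\otimes\id)\wh\Delta$, so $\|b\|_{cb}\le\|b\|_{\A}$ for $b\in\A(\GG)$. The norm closure of $\LL^1(\GG)$ in $\M_{cb}(\GG)^*$ is a predual of $\M_{cb}(\GG)$ \cite[Theorem~3.4]{HNR}, and it defines the weak$^*$ topology on multipliers.

A \emph{column} over a von Neumann algebra is a family $s=(s_\kappa)$ of its elements with $\|s\|^2=\|\sum_\kappa s_\kappa^*s_\kappa\|<\infty$. For columns with the same index set we write $r^*xs=\sum_\kappa r_\kappa^*xs_\kappa$. Normal unital completely positive maps act on columns entrywise and do not increase their norms.

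We use the normal form of the theorems of Stinespring and Wittstock, see for example \cite[Section~3]{DawsCP}. It says that a normal completely bounded map $T$ from a von Neumann algebra on $\mathsf H$ into $\B(\mathsf H)$ can be written as $T(x)=P^*xQ$, for columns $P,Q$ over $\B(\mathsf H)$ with $\|P\|\|Q\|=\|T\|_{cb}$. If $T$ is completely positive, one can take $P=Q$.

\begin{definition}
A \emph{factorisation} of $b\in\LL^\infty(\GG)$ is a pair $(r,s)$ of columns over $\LL^\infty(\GG)$ such that $(\I\otimes r^*)\Delta(s)=b\otimes\I$.
\end{definition}

For a group this reads $b(g)=(r(t)\,|\,s(gt))$. The next lemma is a von Neumann algebraic form of the representation theorem in \cite{DawsHilbert}.

\begin{lemma}\label{lem:gilbert}
An element $b\in\LL^\infty(\GG)$ is a CB multiplier if and only if it has a factorisation $(r,s)$, and then $\|b\|_{cb}$ is the minimum of $\|r\|\|s\|$. It is a CP multiplier if and only if it has a factorisation with $r=s$.
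\end{lemma}

\begin{proof}
Given a factorisation, put $T(x)=r^*xs$ for $x\in\LL^\infty(\whG)$. Then
\[
(\id\otimes T)(\ww^*)=(\I\otimes r^*)\ww^*(\I\otimes s)=(\I\otimes r^*)\Delta(s)\ww^*=(b\otimes\I)\ww^*.
\]
Slicing the first leg shows that the normal map $T$ takes values in $\LL^\infty(\whG)$. So $T=\Theta(b)$ and $\|b\|_{cb}\le\|r\|\|s\|$, and $b$ is CP if $r=s$.

Conversely, write $\Theta(b)(x)=P^*xQ$ as above. Then \eqref{eq:mult} says that $(\I\otimes P^*)\Delta(Q)=b\otimes\I$. Applying $\id\otimes\Delta$ gives
\[
(\I\otimes\Delta(P)^*)\,(\Delta\otimes\id)\Delta(Q)=b\otimes\I\otimes\I .
\]
Fix a unit vector $\xi$ and an orthonormal basis $(\eta_m)$ in $\LL^2(\GG)$, and define columns over $\LL^\infty(\GG)$ by
\[
r_{\kappa,m}=(\id\otimes\omega_{\eta_m,\xi})\Delta(P_\kappa),\qquad
s_{\kappa,m}=(\id\otimes\omega_{\eta_m,\xi})\Delta(Q_\kappa).
\]
Applying $\omega_{\xi,\xi}$ to the third leg of the previous identity shows that $(r,s)$ factorises $b$. We have $\|r\|\le\|P\|$ and $\|s\|\le\|Q\|$, and $r=s$ if $P=Q$.
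\end{proof}

The following fact is needed only for strong amenability. In \cite[Lemma~3.1]{DKV2} it is deduced from the main theorem of \cite{DawsCP}. We prove it directly, using a map of the kind introduced in \cite{JNR}.

\begin{lemma}\label{lem:positive}
An element $b=\wh\lambda(\omega)$ of $\A(\GG)$ is a CP multiplier if and only if $\omega\geq0$. In this case $\|b\|_{\A}=\|b\|_{cb}$.
\end{lemma}

\begin{proof}
If $\omega\ge0$, then $\Theta(b)=(\omega\otimes\id)\wh\Delta$ is completely positive and $\|b\|_{cb}=\omega(\I)=\|\omega\|$. Conversely, let $b$ be CP and let $X$ be the projection onto a unit vector $\eta\in\LL^2(\GG)$. By \eqref{eq:W},
\[
0\le(\id\otimes\Theta(b))\bigl(\ww(X\otimes\I)\ww^*\bigr)
=\ww\bigl((\id\otimes\omega)(\ww(X\otimes\I)\ww^*)\otimes\I\bigr)\ww^*.
\]
Thus $(\id\otimes\omega)(\ww(X\otimes\I)\ww^*)\geq 0$. Applying $\omega_{\xi,\xi}$ gives $\omega(yy^*)\ge0$ for $y=(\omega_{\xi,\eta}\otimes\id)\ww$. These elements $y$ are dense in $\mrm{C}_0(\whG)$ and $\omega$ is normal, so $\omega\ge0$.
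\end{proof}

\section{Approximation properties}\label{sec:aps}

The definitions below are those of \cite[Section~4]{DKV2}.

\begin{definition}
A locally compact quantum group $\GG$
\begin{itemize}
\item is \emph{strongly amenable} if $\A(\GG)$ has a $\|\cdot\|_{\A}$-bounded approximate identity of CP multipliers;
\item has the \emph{Haagerup property} if $\mrm{C}_0(\GG)$ has a bounded approximate identity of CP multipliers;
\item is \emph{weakly amenable} if $\A(\GG)$ has a left approximate identity which is bounded for $\|\cdot\|_{cb}$, the least possible bound being $\Lambda_{cb}(\GG)$;
\item has the \emph{approximation property} (AP) if some net in $\A(\GG)$ tends to $\I$ weak$^*$ in $\M_{cb}(\GG)$.
\end{itemize}
\end{definition}

\begin{definition}
A discrete quantum group $\Gamma$
\begin{itemize}
\item is \emph{centrally strongly amenable} if some net of CP multipliers in $\mc Z\mrm{c}_{00}(\Gamma)$ tends to $\I$ pointwise;
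\item has the \emph{central Haagerup property} if $\mrm{c}_0(\Gamma)$ has a bounded approximate identity of central CP multipliers;
\item is \emph{centrally weakly amenable} if some $\|\cdot\|_{cb}$-bounded net in $\mc Z\mrm{c}_{00}(\Gamma)$ tends to $\I$ pointwise, the least possible bound being $\mc Z\Lambda_{cb}(\Gamma)$;
\item has \emph{central AP} if some net in $\mc Z\mrm{c}_{00}(\Gamma)$ tends to $\I$ weak$^*$ in $\M_{cb}(\Gamma)$.
\end{itemize}
\end{definition}

A bounded net in $\mrm{c}_0(\Gamma)$ is an approximate identity precisely when it tends to $\I$ pointwise.

\section{Drinfeld doubles of discrete quantum groups}\label{sec:double}

From now on $\Gamma$ is a discrete quantum group, and the symbols $\Delta,\wh\Delta,\vp,\ww$ refer to $\Gamma$. Its Drinfeld double $D=D(\Gamma)$ has $\LL^\infty(D)=\ell^\infty(\Gamma)\vnt\LL^\infty(\wh\Gamma)$. We regard $\LL^\infty(D)\vnt\LL^\infty(D)$ as having four legs, so that legs $1,3$ belong to $\Gamma$ and legs $2,4$ to $\wh\Gamma$. The comultiplication is
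\[
\Delta_D(x)=\ww_{32}\,\Delta_\times(x)\,\ww_{32}^*,\qquad\text{where}\quad
\Delta_\times(a\otimes y)=\Delta(a)_{13}\,\wh\Delta(y)_{24},
\]
and $\vp\otimes h$ is a left Haar weight \cite[Theorem~5.3 and Section~8]{BV}.

The unitary $\ww$ is itself an element of $\LL^\infty(D)$. Let $\gamma(x)=\ww^*x\ww$ be the corresponding inner automorphism. It fixes $a\otimes\I$ whenever $a$ is central.

\begin{lemma}\label{lem:key}
Let $r,s$ be columns over $\LL^\infty(D)$ and let $x\in\LL^\infty(D)$. Then $(\gamma(r),\gamma(s))$ is a factorisation of $\gamma(x)$ if and only if
\begin{equation}\label{eq:key}
r_{34}^*\,\ww_{14}^*\,\Delta_\times(s)=x_{12}\,\ww_{14}^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:W} we have $\Delta_\times(\ww)=\ww_{14}\ww_{12}\ww_{34}\ww_{32}$. The last factor cancels against the twist in $\Delta_D$, so that $\Delta_D(\gamma(s))=(\gamma\otimes\gamma)(\ww_{14}^*\Delta_\times(s)\ww_{14})$. Hence
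\[
\gamma(r)_{34}^*\,\Delta_D(\gamma(s))=(\gamma\otimes\gamma)\bigl(r_{34}^*\ww_{14}^*\Delta_\times(s)\ww_{14}\bigr),
\]
and this equals $\gamma(x)_{12}$ exactly when \eqref{eq:key} holds.
\end{proof}

Write $E=\id\otimes h\colon\LL^\infty(D)\to\ell^\infty(\Gamma)$, and let $c^\alpha_{ij}$ denote the matrix entries of an element $c\in\ell^\infty(\Gamma)$. Define normal states $\theta_\alpha$ on $\LL^\infty(D)$ and a normal unital contraction $\Phi\colon\LL^\infty(D)\to\mc Z\ell^\infty(\Gamma)$ by
\[
\theta_\alpha(\gamma(x))=\sum_i t^\alpha_i\,E(x)^\alpha_{ii},\qquad
\Phi(b)=\sum_\alpha\theta_\alpha(b)\,p_\alpha .
\]
Note that $\theta_\alpha(b)=\theta_\alpha(b(p_\alpha\otimes\I))$, and that $\Phi(a\otimes\I)=a$ for central $a$.

\begin{proposition}\label{prop:transfer}
The maps $a\mapsto a\otimes\I$ and $\Phi$ restrict to contractions
\[
\mc Z\M_{cb}(\Gamma)\longrightarrow\M_{cb}(D)
\qquad\text{and}\qquad
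\M_{cb}(D)\longrightarrow\mc Z\M_{cb}(\Gamma).
\]
Both are weak$^*$-weak$^*$-continuous and send CP multipliers to CP multipliers.
\end{proposition}

\begin{proof}
Let $(r,s)$ be a factorisation of a central element $a\in\ell^\infty(\Gamma)$. Then
\[
r_3^*\,\ww_{14}^*\,\Delta(s)_{13}=\ww_{14}^*\,r_3^*\,\Delta(s)_{13}=\ww_{14}^*\,a_1=a_1\ww_{14}^*.
\]
By Lemma~\ref{lem:key}, the pair $(\gamma(r\otimes\I),\gamma(s\otimes\I))$ factorises $\gamma(a\otimes\I)=a\otimes\I$.

In the other direction, let $(\gamma(r),\gamma(s))$ be a factorisation of $b=\gamma(x)\in\LL^\infty(D)$. We claim that $(E(r),E(s))$ factorises $\Phi(b)$. Apply $h$ to leg $2$ of \eqref{eq:key}. By invariance of $h$ we get
\[
r_{34}^*\,\ww_{14}^*\,\Delta(E(s))_{13}=E(x)_1\,\ww_{14}^*.
\]
Fix $\alpha$ and omit it from the notation $e^\alpha_{ij},U^\alpha_{ij},t^\alpha_i$. Put $c_{ik}=E(x)^\alpha_{ik}$, and write $(p_\alpha\otimes\I)\Delta(E(s))=\sum_{k,j}e_{kj}\otimes y_{kj}$ with columns $y_{kj}$ over $\ell^\infty(\Gamma)$. Taking the $(i,j)$ entry in leg $1$ gives
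\[
\sum_k r^*(y_{kj}\otimes U_{ik})=\sum_k c_{ik}\,\I\otimes U_{kj}.
\]
Multiply on the right by $t_i\,\I\otimes U_{il}^*$ and sum over $i$. By \eqref{eq:inverse} the result is
\[
t_l\,r^*(y_{lj}\otimes\I)=\sum_{i,k}t_i\,c_{ik}\,\I\otimes U_{kj}U_{il}^*.
\]
Now apply $E$, use \eqref{eq:schur} and divide by $t_l$. This yields
\[
E(r)^*y_{lj}=\delta_{lj}\sum_i t_i\,c_{ii}\,\I=\delta_{lj}\,\theta_\alpha(b)\,\I .
\]
As $\alpha$ was arbitrary, we have $(\I\otimes E(r)^*)\Delta(E(s))=\Phi(b)\otimes\I$, which is the claim.

Neither construction increases the norms of the columns, and both preserve the condition $r=s$. So Lemma~\ref{lem:gilbert} gives all the assertions except continuity.

For continuity, let $F$ be either of the two contractions and let $X$ be its domain. Centrality is a weak$^*$-closed condition, so in both cases $X$ is a dual space, and its weak$^*$-continuous functionals form a norm closed subspace of $X^*$. Since $F$ is the restriction of a normal map, this subspace contains $\omega\circ F$ for each normal functional $\omega$. Such $\omega$ are dense in the predual of the target multiplier space, so $F$ is weak$^*$-weak$^*$-continuous.
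\end{proof}

\begin{remark}\label{rem:same}
Although we do not need this, $b\mapsto\Phi(b)\otimes\I$ is the averaging map of \cite[Proposition~6.1]{DKV2}. Indeed, $t^\alpha_j=\rho_j/\Tr(\rho)$ for the eigenvalues $\rho_j$ of the Woronowicz matrix $\rho$ of $\alpha$, and the modular property of $h$ gives
\[
\theta_\alpha(e^\alpha_{mn}\otimes y)=\sum_j t^\alpha_j\,h\bigl(U^{\alpha*}_{mj}\,y\,U^\alpha_{nj}\bigr)=\delta_{mn}\frac{\rho_n^{-1}}{\Tr(\rho)}\,h(y),
\]
which agrees with the formula found there.
\end{remark}

Let $\A_c$ be the space of those $f\in\A(D)$ for which $(p_\alpha\otimes\I)f=0$ for all but finitely many $\alpha$.

\begin{lemma}\label{lem:support}
The space $\A_c$ contains $\mrm{c}_{00}(\Gamma)\otimes\I$ and is dense in $\A(D)$, hence also in $\mrm{C}_0(D)$. Every CP multiplier in $\A(D)$ is a $\|\cdot\|_{\A}$-limit of CP multipliers in $\A_c$.
\end{lemma}

\begin{proof}
In this proof $\Lambda$ and $\wh\lambda$ refer to $D$. For $a,p\in\mrm{c}_{00}(\Gamma)$ with $p$ central we have
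\begin{equation}\label{eq:cut}
p_3\,\Delta_D(a\otimes\I)=\ww_{32}\,\bigl((\I\otimes p)\Delta(a)\bigr)_{13}\,\ww_{32}^*.
\end{equation}
For $p=p_e$ this equals $a_1(p_e)_3$ by \eqref{eq:discrete}. So \eqref{eq:coeff}, with $x=p_e\otimes\I$ and $y=a\otimes\I$, shows that $\vp(p_e)\,a\otimes\I\in\A(D)$.

Next let $x,y\in\mrm{c}_{00}(\Gamma)\odot\LL^\infty(\wh\Gamma)$, and choose a central projection $p\in\mrm{c}_{00}(\Gamma)$ such that $p\otimes\I$ acts as a unit on both. Then $x_{34}^*\Delta_D(y)=x_{34}^*\,p_3\Delta_D(p\otimes\I)\,\Delta_D(y)$. By \eqref{eq:cut} and \eqref{eq:discrete}, this element is supported on finitely many blocks in leg $1$. Hence $\wh\lambda(\omega_{\Lambda(x),\Lambda(y)})\in\A_c$ by \eqref{eq:coeff}. The vectors $\Lambda(x)$ are dense in $\LL^2(D)$, and every element of $\A(D)$ has the form $\wh\lambda(\omega_{\xi,\eta})$, so $\A_c$ is dense. By Lemma~\ref{lem:positive}, the CP multipliers in $\A(D)$ are the elements $\wh\lambda(\omega_{\xi,\xi})$, and the last claim follows in the same way.
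\end{proof}

It remains to apply the two maps of Proposition~\ref{prop:transfer} to approximating nets.

\begin{theorem}[Daws--Krajczok--Voigt]\label{thm:main}
For any discrete quantum group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[1)] $\Gamma$ is centrally strongly amenable (respectively, is centrally weakly amenable, has the central Haagerup property, has central AP).
\item[2)] $D(\Gamma)$ is strongly amenable (respectively, is weakly amenable, has the Haagerup property, has AP).
\end{enumerate}
In the weakly amenable case, $\Lambda_{cb}(D(\Gamma))=\mc Z\Lambda_{cb}(\Gamma)$.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ Let $(a_i)$ be a net as in the definition of the central property, and put $b_i=a_i\otimes\I$. By Lemma~\ref{lem:support}, $b_i$ lies in $\mrm{C}_0(D)$ in the Haagerup case and in $\A(D)$ in the other cases. By Proposition~\ref{prop:transfer}, $\|b_i\|_{cb}\le\|a_i\|_{cb}$, and $b_i$ is CP if $a_i$ is. For AP we are done by weak$^*$ continuity.

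In the remaining cases $a_i\to\I$ pointwise. For $f\in\A_c$ we therefore have
\[
fb_i-f=b_if-f=\sum_\alpha(a_i(\alpha)-1)\,(p_\alpha\otimes\I)f\longrightarrow0\quad\text{in }\A(D),
\]
because the sum runs over a fixed finite set. By density of $\A_c$, the net $(b_i)$ is an approximate identity of $\mrm{C}_0(D)$ if it is bounded in operator norm, and of $\A(D)$ if it is bounded for $\|\cdot\|_{cb}$. This settles the Haagerup property and weak amenability, with $\Lambda_{cb}(D)\le\mc Z\Lambda_{cb}(\Gamma)$. For strong amenability, cutting \eqref{eq:mult} with $p_e$ shows that $\Theta(a_i)(\I)=a_i(e)\I$. As $a_i$ and $b_i$ are CP, Lemma~\ref{lem:positive} gives
\[
\|b_i\|_{\A}=\|b_i\|_{cb}\le\|a_i\|_{cb}=a_i(e)\longrightarrow1,
\]
so a tail of $(b_i)$ is the required bounded approximate identity.

$2)\Rightarrow1)$ Let $(b_i)_{i\in I}$ be a net as in the definition of the property of $D$. In the Haagerup case put $b_{i,n}=b_i$ for $n\geq1$. In the other cases use Lemma~\ref{lem:support} to choose $b_{i,n}\in\A_c$ with $\|b_{i,n}-b_i\|_{\A}\le1/n$, taking $b_{i,n}$ to be CP if $b_i$ is. Consider the net $a_{i,n}=\Phi(b_{i,n})$, with the product order on the indices. By Proposition~\ref{prop:transfer} it consists of central CB multipliers, which are CP if the $b_i$ are. Since $\Phi(\A_c)\subseteq\mc Z\mrm{c}_{00}(\Gamma)$, and hence $\Phi(\mrm{C}_0(D))\subseteq\mc Z\mrm{c}_0(\Gamma)$, it lies in $\mrm{c}_0(\Gamma)$ in the Haagerup case and in $\mrm{c}_{00}(\Gamma)$ otherwise. For AP we have $b_{i,n}\to\I$ weak$^*$, so $a_{i,n}\to\I$ weak$^*$ as required.

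In the remaining cases $b_{i,n}(p_\alpha\otimes\I)\to p_\alpha\otimes\I$ in operator norm for every $\alpha$, because $p_\alpha\otimes\I\in\A(D)$. Thus
\[
a_{i,n}(\alpha)=\theta_\alpha\bigl(b_{i,n}(p_\alpha\otimes\I)\bigr)\longrightarrow1 .
\]
This proves central strong amenability. It also proves the central Haagerup property, since $\|a_{i,n}\|\le\|b_i\|$ in that case. Finally, if $\|b_i\|_{cb}\le C$ for all $i$, then the net $\frac{C}{C+1/n}\,a_{i,n}$ tends to $\I$ pointwise and is bounded by $C$ for $\|\cdot\|_{cb}$. So $\Gamma$ is centrally weakly amenable with $\mc Z\Lambda_{cb}(\Gamma)\le\Lambda_{cb}(D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV}
S.~Baaj and S.~Vaes, \emph{Double crossed products of locally compact quantum groups}, J. Inst. Math. Jussieu \textbf{4} (2005), 135--173.

\bibitem{Brannan}
M.~Brannan, \emph{Approximation properties for locally compact quantum groups}, Banach Center Publ. \textbf{111} (2017), 185--232.

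\bibitem{CH}
M.~Cowling and U.~Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{DawsHilbert}
M.~Daws, \emph{Multipliers of locally compact quantum groups via Hilbert $\mrm{C}^*$-modules}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 385--407.

\bibitem{DawsCP}
M.~Daws, \emph{Completely positive multipliers of quantum groups}, Internat. J. Math. \textbf{23} (2012), 1250132.

\bibitem{DKV1}
M.~Daws, J.~Krajczok and C.~Voigt, \emph{The approximation property for locally compact quantum groups}, arXiv:2305.04894.

\bibitem{DKV2}
M.~Daws, J.~Krajczok and C.~Voigt, \emph{Averaging multipliers on locally compact quantum groups}, arXiv:2312.13626.

\bibitem{DFY}
K.~De Commer, A.~Freslon and M.~Yamashita, \emph{CCAP for universal discrete quantum groups}, Comm. Math. Phys. \textbf{331} (2014), 677--701.

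\bibitem{HNR}
Z.~Hu, M.~Neufang and Z.-J.~Ruan, \emph{Completely bounded multipliers over locally compact quantum groups}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 1--39.

\bibitem{Jolissaint}
P.~Jolissaint, \emph{A characterization of completely bounded multipliers of Fourier algebras}, Colloq. Math. \textbf{63} (1992), 311--313.

\bibitem{JNR}
M.~Junge, M.~Neufang and Z.-J.~Ruan, \emph{A representation theorem for locally compact quantum groups}, Internat. J. Math. \textbf{20} (2009), 377--400.

\bibitem{KV}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{NT}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{PV}
S.~Popa and S.~Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and $\mrm{C}^*$-tensor categories}, Comm. Math. Phys. \textbf{340} (2015), 1239--1280.

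\end{thebibliography}

\end{document}
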